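\documentclass[11pt]{llncs}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{listings}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\def\F{{\cal F}}

\begin{document}

\title{All Maximal Planar and Minor-Free Subgraphs\\ in Output-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that the maximal planar subgraphs of an arbitrary $n$-vertex graph, and also its maximal induced planar subgraphs, can be listed in incremental polynomial time: the first $k$ of them are found in time $k^2n^{O(1)}$. Both results hold with any fixed surface in place of the plane. For subgraphs that need not be induced, we obtain the same bound for every minor-closed family whose excluded minors have minimum degree at least three, such as the $K_t$-minor-free graphs for $t\ge4$ and the linklessly embeddable graphs. Our algorithms spend time exponential in the treewidth of certain sparse subproblems, and we prove that these subproblems always have enough solutions to pay for it.
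\end{abstract}

\section{Introduction}

One maximal planar subgraph of a given graph can be found in linear time~\cite{Dji}. In this paper we ask whether all of them can be listed in time polynomial in the combined size of the input and output. The question belongs to the study of maximal sets in independence systems, where Lawler, Lenstra, and Rinnooy Kan~\cite{LLR} showed that no general algorithm of this kind exists unless P${}={}$NP. Efficient algorithms are known for independent sets~\cite{TIAS,JYP,Epp}, induced forests~\cite{SS}, bipartite, chordal, and bounded-degeneracy subgraphs~\cite{CU}, and a number of other hereditary classes~\cite{Cao}. Minor-closed families of bounded treewidth can be handled by combining a reduction of Cohen, Kimelfeld, and Sagiv~\cite{CKS} with enumeration on tree decompositions~\cite{Bag}. To our knowledge, however, no output-polynomial algorithm was known for planar subgraphs, induced or not. Dualizing the hypergraph of Kuratowski subgraphs~\cite{FK} does not provide one. That hypergraph can be exponentially larger than the output, as when one edge of $K_5$ is replaced by a chain of 4-cycles, and dualization itself takes superpolynomial time under the exponential time hypothesis~\cite{KKW}.

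We give output-polynomial algorithms for maximal induced subgraphs embeddable in any fixed surface (Theorem~\ref{thm:induced}), and for maximal subgraphs in any minor-closed family whose excluded minors have minimum degree at least three (Theorem~\ref{thm:edge}). The input graph is unrestricted. The algorithms run in incremental polynomial time; we do not obtain polynomial delay for general inputs, or polynomial space.

We build on two ideas from Eppstein's reverse search algorithm for maximal independent sets in sparse graphs~\cite{Epp}: a degeneracy ordering limits the exchanges by which one solution is produced from another, and in a minor-closed family the vertices outside a set $B$ can be collected into $O(|B|)$ groups by their neighbors in $B$. In our setting it is the solutions that are sparse, rather than the input. A single exchange may now have exponentially many outcomes, and we list them in time $2^{O(t\log t)}n^{O(1)}$ plus polynomial time per outcome, where $t$ is the treewidth of the relevant part of the exchange. Our main new ingredient is a proof that there are $2^{\Omega(t^2)}$ outcomes. This is an enumerative counterpart of bidimensionality~\cite{DFHT}. Lower bounds on the number of solutions have been used in a similar way for non-crossing paths~\cite{Epp23}.

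\section{Solutions and Obstructions}

Call a proper minor-closed family $\F$ {\em topological} if each of its excluded minors has minimum degree at least three. Membership in such a family is unaffected by subdividing edges or by adding vertices of degree at most one. The graphs embeddable in a surface, the apex graphs, the linklessly or knotlessly embeddable graphs, and the $K_t$-minor-free graphs with $t\ge4$ are all topological families. We fix a topological family $\F$, and allow all constants to depend on it. It has finitely many excluded minors and a polynomial time membership test~\cite{RS20,RS13}. Its members are $d$-degenerate for some constant $d$~\cite{Mad}. Let $q\ge5$ be any constant such that $K_{q-1}\notin\F$.

An edge-minimal graph outside $\F$, without isolated vertices, is obtained from an excluded minor by expanding vertices into trees and subdividing edges. It follows that these graphs are exactly the subdivisions of finitely many simple graphs of minimum degree at least three. We call them {\em forbidden subdivisions}. Their vertices of degree at least three are {\em branch vertices}, and the subdivided edges joining these are {\em threads}. Let $p$ bound the total number of branch vertices and threads in a forbidden subdivision.

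We treat two problems on an $n$-vertex graph $G$. In the {\em vertex problem} the {\em elements} are the vertices of $G$, and $G[U]$ is the subgraph induced by $U$. In the {\em edge problem} the elements are the edges, and $G[U]$ consists of the edges in $U$ and their endpoints. A set $U$ of elements is {\em feasible} if $G[U]\in\F$. A {\em solution} is a maximal feasible set, and an {\em obstruction} is a minimal infeasible set. In the edge problem the obstructions are the forbidden subdivisions in $G$; in the vertex problem, each obstruction is spanned by a forbidden subdivision. A set is {\em tight} if it is a union of obstructions.

Let $\mu(U)$ be the number of maximal feasible subsets of $U$, and let $\mu$ be the number of solutions. If $U\subseteq U'$ then $\mu(U)\le\mu(U')$, because no feasible set contains two maximal feasible subsets of $U$. The next lemma, whose idea is due to Cao~\cite{Cao}, lets us concentrate on total running time.

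\begin{lemma}
\label{lem:incremental}
Suppose that, for every set $U$ of elements, we can list the maximal feasible subsets of $U$ in time $\mu(U)^\alpha n^{O(1)}$, where $\alpha\ge1$. Then we can list the solutions so that, for each $k$, the first $k$ appear within time $k^\alpha n^{O(1)}$.
\end{lemma}

\begin{proof}
By running the assumed algorithm with a time limit, we can test whether $\mu(U)<k$ in time $k^\alpha n^{O(1)}$. If $\mu<k$ we list all solutions. Otherwise, we delete elements one by one to reach a minimal set $U$ with $\mu(U)\ge k$. Each maximal feasible subset of $U$, other than $U$ itself, is also a maximal feasible subset of some $U\setminus\{e\}$, so $\mu(U)\le1+k|U|$. We list these subsets and extend them greedily, obtaining at least $k$ distinct solutions. We do this for $k=1,2,4,\ldots$, suppressing repetitions.
\end{proof}

\section{Basic Subgraph Generation Algorithm}

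As in reverse search for independent sets~\cite{AF,Epp}, we move from a solution $S$ to other solutions by inserting an element, removing enough elements to restore feasibility, and taking the lexicographically first maximal feasible superset. The removal step takes place in a {\em local instance} of $S$, defined as follows.
\begin{itemize}
\item In the edge problem, the local instances are the sets $S\cup\{e\}$ with $e\notin S$.
\item In the vertex problem, they are the sets $(S\setminus N(v))\cup X\cup\{v\}$, where $v\notin S$, $X\subseteq S\cap N(v)$, and $|X|\le d$.
\end{itemize}
A solution has polynomially many local instances, and none of them has a $K_q$ minor. Our moves do not form a tree, so the search in Listing~\ref{lst:search} keeps a dictionary of the solutions already found. It may be started from any solution. In proving it correct we apply the degeneracy ordering to the target solution, following Conte and Uno~\cite{CU}.

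\begin{lstlisting}[float=t,caption={Search through all solutions.},label=lst:search]
def search(S):
    output S and add it to found
    for each local instance U of S:
        for Z in solve(U):
            T = lexicographically first solution containing Z
            if T not in found:
                search(T)
\end{lstlisting}

\begin{lstlisting}[float=t,caption={Listing the maximal feasible subsets of $U$.},label=lst:solve]
def solve(U):
    R = empty set
    while True:
        L = maximal feasible subsets of R   # dynamic programming
        if Z union (U - R) is feasible for all Z in L:
            return [Z union (U - R) for Z in L]
        choose Z in L with Z union (U - R) infeasible
        R = R union (an obstruction inside Z union (U - R))
\end{lstlisting}

\begin{lemma}
\label{lem:search}
If {\tt solve(U)} returns the maximal feasible subsets of $U$, then the search outputs every solution exactly once.
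\end{lemma}

\begin{proof}
Let $T$ be a solution with elements $e_1,e_2,\ldots$, ordered in the vertex problem so that each has at most $d$ earlier neighbors. Suppose the search reaches $S\ne T$, and let $e_i$ be the first element of $T$ not in $S$. Some local instance of $S$ contains $e_1,\ldots,e_i$; in the vertex problem, take $v=e_i$ and let $X$ be its set of earlier neighbors. Since $\{e_1,\ldots,e_i\}$ is feasible, the search reaches a solution containing it. By induction on $i$ it reaches $T$.
\end{proof}

Elements of $U$ that lie in no obstruction within $U$ may raise the treewidth without contributing to $\mu(U)$. Listing~\ref{lst:solve} avoids them by growing a tight set $R$, one obstruction at a time. An obstruction inside an infeasible set is found by greedy deletion.

\begin{lemma}
\label{lem:solve}
The procedure {\tt solve(U)} returns the maximal feasible subsets of $U$ after at most $|U|+1$ iterations, and $R$ is always tight.
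\end{lemma}

\begin{proof}
Each new obstruction meets $R$ in a subset of the feasible set $Z$, so it enlarges $R$. At termination the returned sets are feasible and pairwise incomparable. Every feasible $X\subseteq U$ lies in one of them, since $X\cap R$ lies in some $Z$.
\end{proof}

\section{Minor-Closed Types}

To list the maximal feasible subsets of $R$ we use dynamic programming on a tree decomposition. A test for maximality must consider vertices of a bag that are not in the solution, so we need to summarize a graph in a way that remains valid when any subset of its boundary is deleted.

Let $\F'$ be the family of $K_q$-minor-free graphs. Consider graphs with a common set $B$ of {\em boundary} vertices. When we form the union of two such graphs, they are taken to be disjoint outside $B$. We say that $J$ and $J'$ have the same {\em type} if, for every graph $K$ with boundary $B$ and every $B'\subseteq B$, the graphs $(J\cup K)-B'$ and $(J'\cup K)-B'$ agree on membership in $\F$ and on membership in $\F'$. It follows from the definition that equality of types is preserved by unions along boundary vertices, by deleting boundary vertices, and by shrinking the boundary.

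Baste, Sau, and Thilikos~\cite{BST} found small summaries for the case without deletions. For all $q$ and $h$ there is a constant $C$ such that any $K_q$-minor-free graph $J$ with boundary $B$ has a {\em representative} $J'$ with at most $C(|B|+1)$ vertices: for every $K$, the graphs $J\cup K$ and $J'\cup K$ have the same minors with at most $h$ vertices and minimum degree at least three. (They consider all minors of bounded size, but require $K$ and $J$ to have the same edges within $B$. Our form follows by adding to $K$ the edges of $J$ within $B$, and subdividing its other edges within $B$.) We extend this to types using Lemma~1 of Eppstein~\cite{Epp}, which states that the vertices outside a nonempty set $X$, in a graph from a proper minor-closed family, have $O(|X|)$ distinct neighborhoods in $X$.

\begin{lemma}
\label{lem:types}
Every graph in $\F'$ with boundary $B$ has the same type as a graph in $\F'$ with $O(|B|+1)$ vertices.
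\end{lemma}

\begin{proof}
Choose an integer $a$ such that graphs in $\F'$ have at most $a/2$ edges per vertex. We first show that, for large enough $h$, representatives tolerate the deletion of up to $a$ boundary vertices. Given a graph $L$ and a set $B'$ of at most $a$ of its vertices, form $L^+$ by attaching a copy of $K_{q+a}$ as a new block at each vertex of $B'$. Given $H$, let $H^+$ be the disjoint union of $H$ and $|B'|$ copies of $K_{q+a}$. We claim that $L-B'\notin\F$ if and only if $L^+$ has an $H^+$ minor for some excluded minor $H$ of $\F$. One direction is immediate. For the other, if $L-B'\in\F$ then $L$ has no $K_{q+a}$ minor, so each model of $K_{q+a}$ in $L^+$ occupies all of an attached block. A model of $H^+$ would then leave a model of $H$ in $L-B'$, which is impossible. The same argument applies to $\F'$. We take $h$ to bound the sizes of all these graphs $H^+$, and let $C$ be the corresponding constant.

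Now let $J$ have the fewest vertices, say $s$, among graphs of the given type. Then $J\in\F'$. For any $\epsilon>0$, repeated use of the separator theorem~\cite{AST} gives a set $Y$ of at most $\epsilon s$ vertices such that each component of $J-(B\cup Y)$ has at most $c_\epsilon$ vertices, for a constant $c_\epsilon$. Contracting each of these components gives a graph in $\F'$. By counting its edges, at most $|B|$ components have more than $a$ neighbors in $B$.

Group the other components by their neighborhoods in $B\cup Y$. Eppstein's lemma shows that there are $O(|B\cup Y|+1)$ groups. Keeping one contracted component from each group and counting edges again, we get
$$\sum_{\text{groups }X}(|N(X)|+1)\le C'(|B|+\epsilon s+1),$$
where $C'$ depends only on $q$. For a group $X$, replace $J[X\cup N(X)]$ by a representative with boundary $N(X)$. At most $a$ vertices of this boundary lie in $B$, so the type of $J$ is unchanged. By minimality, $|X|\le C(|N(X)|+1)$. Therefore
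$$s\le|B|+\epsilon s+c_\epsilon|B|+CC'(|B|+\epsilon s+1),$$
and the choice $\epsilon=1/(2+2CC')$ gives the result.
\end{proof}

For $|B|=O(t)$ there are $2^{O(t\log t)}$ graphs in $\F'$ of the size given by the lemma, because each has $O(t)$ edges. We can also compare types in time $2^{O(t\log t)}n^{O(1)}$. Indeed, if $K$ and $B'$ distinguish two graphs, we may remove from $K$ all edges incident to $B'$. After this $K$ belongs to $\F'$, and may be replaced by a small graph of the same type.

\begin{lemma}
\label{lem:dp}
If $G[R]$ has no $K_q$ minor and has treewidth at most $t$, where $t\ge2$, then the maximal feasible subsets of $R$ can be listed in time $(2^{O(t\log t)}+\mu(R))\,n^{O(1)}$.
\end{lemma}

\begin{proof}
Find a tree decomposition of $G[R]$ of width $O(t)$, in time $2^{O(t)}n^{O(1)}$~\cite{RS13}. Make it rooted and binary, and assign each edge to its own leaf, whose bag contains both endpoints. Given $Z\subseteq R$, call a vertex or edge {\em kept} unless it is an element outside $Z$. For a node $x$ with bag $B_x$, the {\em inside graph} has as its vertices $B_x$ and the kept vertices in bags of the subtree of $x$. Its edges are the kept edges between these vertices that are assigned to leaves of that subtree. The {\em outside graph} is defined in the same way from the rest of the tree. Both have boundary $B_x$. The {\em state} of $x$ records the types of these two graphs, the kept vertices of $B_x$, and, at a leaf with an edge, whether that edge is kept.

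The inside type of a node is determined by the inside types of its children and the kept vertices in the three bags. Similarly, the outside type of a node is determined by the outside type of its parent, the inside type of its sibling, and the kept vertices in the three bags. Inside types of leaves and the outside type of the root are known directly. Hence the subsets $Z$ correspond one-to-one to the labelings of nodes by states that obey these rules and agree, on adjacent bags, about which vertices are kept.

The state of any node determines whether $Z$ is feasible. It also determines whether $Z\cup\{e\}$ is feasible, when $e$ is a vertex of its bag or the edge assigned to it. So the maximal feasible sets correspond to labelings that satisfy constraints, each involving only a node and its children. There are $2^{O(t\log t)}$ states per node. Working upward, we discard the states that cannot be extended to the subtree below, and record the compatible pairs of child states for the others. Backtracking from the root then never fails, and takes polynomial time per labeling.
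\end{proof}

\begin{corollary}
\label{cor:local}
Suppose that $G[U]$ has no $K_q$ minor, and that $G[R]$ has treewidth $O(1+\sqrt{\log\mu(R)})$ for every tight $R\subseteq U$. Then {\tt solve(U)} takes time $\mu(U)\,n^{O(1)}$.
\end{corollary}

\section{Flat Charts}

It remains to prove the treewidth bound assumed in Corollary~\ref{cor:local}. From here on we assume that treewidths, and the side lengths derived from them, exceed suitable constants.

A {\em chart} of side $r$ in a graph is an $r\times r$ array of disjoint connected vertex sets, called {\em cells}, with the following properties. The {\em distance} between two cells is the larger of their row and column differences.
\begin{itemize}
\item Consecutive cells in a row or column are joined by an edge.
\item Cells at distance two or more are not joined by an edge.
\item Only cells on the {\em border} (the first and last rows and columns) have neighbors outside the chart.
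\end{itemize}
We identify a set of cells with its union. A chart is {\em flat} if it induces a planar graph. Every {\em square}, or contiguous square subarray, of a flat chart is again a flat chart.

\begin{lemma}
\label{lem:chart}
A graph of bounded Euler genus and treewidth $t$ has a flat chart of side $\Omega(t)$.
\end{lemma}

\begin{proof}
Graphs of Euler genus at most $g$ exclude the apex graph $K_{3,2g+3}$ as a minor~\cite{MT}. Fomin, Golovach, and Thilikos~\cite{FGT} proved that a connected graph of treewidth $t$, excluding a fixed apex graph, can be contracted to a triangulated grid of side $\Omega(t)$ in which one corner is also joined to all outer vertices. The preimages of the inner vertices form a chart. Euler genus is additive over components~\cite{MT}, so one of any $g+1$ disjoint squares is flat.
\end{proof}

We will need to push an obstruction out of a large square. For this we use the following theorem of Robertson and Seymour~\cite{RS22}. For each $p$ there is an $h_0$ with this property. Let $\Gamma_0$ be a plane graph and $K$ any graph, and suppose that $h_0$ disjoint cycles of $\Gamma_0$ bound nested disks that contain a vertex $w$ in their interiors and contain no vertex of $K$. Then any family of at most $p$ disjoint paths in $\Gamma_0\cup K$, with ends in $K$, can be replaced by disjoint paths in $\Gamma_0\cup K$ that join the same pairs and avoid $w$. For a square $Q$, let $Q^\circ$ be the square left after removing the border $h_0+1$ times.

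\begin{lemma}
\label{lem:clear}
Let $Q$ be a flat chart in a graph $\Gamma$, and let $M\subseteq\Gamma$ be a forbidden subdivision with no branch vertex in or adjacent to $Q$. Then $M\cup\Gamma[Q]$ contains a forbidden subdivision, with the same branch vertices, that avoids $Q^\circ$.
\end{lemma}

\begin{proof}
Draw $\Gamma[Q]$ in the plane with a border vertex on the outer face. In each removed layer other than the first, take a cycle that visits the cells of the layer in order. The cells of $Q$ inside the layer form a connected set, and so do those outside it. There is a path through the inside set joining the top and bottom of the cycle, and a disjoint path through the outside set joining its left and right sides. These paths meet the cycle only at their ends, which alternate, so the two sets are drawn on opposite sides of the cycle. We thus have $h_0$ nested disks that contain $Q^\circ$ and avoid the border.

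The interiors of the threads that meet $Q$ are disjoint paths with ends outside $Q$. Let $K$ be formed by their edges not in $\Gamma[Q]$; it meets $Q$ only in the border. Apply the theorem to each vertex of $Q^\circ$ in turn, deleting that vertex afterwards.
\end{proof}

In a cleared region we will build the following configuration. Take a rectangle of cells with rows $1,\ldots,s$ and columns $0,\ldots,w$, and let $i$ range over $0\le i<\lfloor s/6\rfloor$.
\begin{itemize}
\item The {\em left comb} consists of column $0$ and the cells $(6i+2,j)$ with $j\le w-2$.
\item The {\em right comb} consists of column $w$ and the cells $(6i+5,j)$ with $j\ge2$.
\item A {\em link} is a pair of cells $(6i+3,j)$, $(6i+4,j)$ with $j$ even and $2\le j\le w-2$.
\end{itemize}
There are $\Omega(sw)$ links, no two of them adjacent. Each comb is connected. If we add exactly one cell from every link, the two combs remain in different components. Adding both cells of any link connects them.

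\section{Bounded Genus Induced Subgraphs}

In this section $\F$ consists of the graphs embeddable in a fixed surface, and we consider the vertex problem. Such a graph stays in $\F$ if we add a planar graph to it, either as a new component or attached by a single edge.

\begin{lemma}
\label{lem:induced}
If $G$ has bounded Euler genus and treewidth $t$, and every vertex lies in an obstruction, then there are $2^{\Omega(t^2)}$ solutions.
\end{lemma}

\begin{proof}
Take a flat chart of side $r=\Omega(t)$, and let $Z$ be its central square of side $\lfloor r/10\rfloor$.

We first find an obstruction that meets $Z$ but misses a large square within $Z$. Let $O$ be any obstruction meeting $Z$, spanned by a forbidden subdivision. Since there are at most $p$ branch vertices, some square $Q\subseteq Z$ of side $\Omega(r)$ neither contains nor is adjacent to any of them. If $O$ meets $Q^\circ$, Lemma~\ref{lem:clear} shows that $(O\cup Q)\setminus Q^\circ$ contains an obstruction. This obstruction is not a subset of $O$, by the minimality of $O$, so it meets $Q$, and we use it in place of $O$. In either case $O$ now meets a cell $z$ of $Z$ and misses $Q^\circ$. Let $M$ be a forbidden subdivision spanning $O$.

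Call the set of cells at a given distance from $z$ a {\em ring}. No component of $G[O]$ is planar, so $G[O]$ has a path from $z$ that leaves the chart. Every ring that meets $Z$ lies in the interior of the chart, and so is met by this path. Remove the border of $Q^\circ$ and take a $4\times4$ array of squares of side $\Omega(r)$ in what remains. The two diagonals through $z$ meet at most 14 of these squares; let $D$ be one that they miss. No vertex of $D$ has a neighbor in $O$. After exchanging rows and columns if necessary, each column of $D$ lies in a single ring, and consecutive columns lie in consecutive rings.

For a large constant $m$, choose $m$ columns of $D$ at mutual distance $\Omega(r)$. Extend the $i$th of them by a path within its ring, stopping at the first vertex $u_i$ that has a neighbor in $O$. Let $T_i$ be the union of this column and path. No two of the vertices $u_i$ have a common neighbor.

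We next find two of them that attach to $O$ in a simple way. Let $\tau$ be a constant such that $G$ has no $K_{3,\tau}$ minor. The union of $D$ and all the sets $T_i\setminus\{u_i\}$ is connected, disjoint from $O$, and adjacent to every $u_i$. Therefore, for any two disjoint connected subsets of $O$, fewer than $\tau$ of the $u_i$ have neighbors in both. Partition $O$ into single branch vertices and interiors of threads. After discarding at most $p+p^2\tau$ indices, each remaining $u_i$ has all of its neighbors in $O$ in the interior of one thread. For large enough $m$, more than $4\tau$ of them use the same thread.

Associate with each of these $u_i$ the interval of the thread from its first neighbor to its last. An edge of the thread lies in fewer than $\tau$ intervals, since it splits the thread into two connected sets. Hence a vertex lies in fewer than $2\tau$ intervals. The intervals can then be split into fewer than $2\tau$ classes of disjoint intervals, so three of them are pairwise disjoint. Renumber so that the first and last of the three belong to $u_1$ and $u_2$. Let $x$ be the first neighbor of $u_1$ and $y$ the last neighbor of $u_2$. Form $O^-$ from $O$ by deleting the vertices of the thread strictly between $x$ and $y$. Then $O^-$ is a proper subset of $O$, so it is feasible. The only edges from $T_1\cup T_2\cup D$ to $O^-$ are $u_1x$ and $u_2y$.

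Build the two combs in the rectangle of $D$ bounded by the columns of $T_1$ and $T_2$. There are $\Omega(r^2)$ links. For each way of choosing one cell from every link, let $X$ consist of $T_1$, $T_2$, the combs, and the chosen cells. The graph $G[X]$ is planar. Because each $T_i$ stays within its ring, $T_1$ and $T_2$ lie in different components of $G[X]$. Thus $O^-\cup X$ is feasible. The union of two of these feasible sets contains a whole link, and hence a path that replaces the deleted part of the thread from $x$ to $y$. So the union is infeasible, and different choices extend to different solutions.
\end{proof}

\begin{theorem}
\label{thm:induced}
For any fixed surface, the maximal induced subgraphs of an arbitrary $n$-vertex graph that embed in the surface can be listed in total time $\mu^2n^{O(1)}$, where $\mu$ is their number, with the first $k$ appearing within time $k^2n^{O(1)}$.
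\end{theorem}

\begin{proof}
A local instance $U$ is obtained from an embeddable graph by adding a vertex of degree at most $d$. This raises the Euler genus by at most $2d$, so Lemma~\ref{lem:induced} applies to $G[R]$ for every tight $R\subseteq U$. By Corollary~\ref{cor:local}, solving $U$ and processing the results takes time $\mu(U)\,n^{O(1)}\le\mu\,n^{O(1)}$. The search of Lemma~\ref{lem:search} solves $\mu\,n^{O(1)}$ local instances. Lemma~\ref{lem:incremental} gives the incremental bound.
\end{proof}

\section{Minor-Free Subgraphs}

We now turn to the edge problem, for an arbitrary topological family $\F$. Local instances need no longer have bounded genus, and we find our chart in an auxiliary graph. For disjoint vertex sets $A$ and $P$ of $G$, call the components of $G-A-P$ {\em flaps}. The {\em attachments} of a flap are its neighbors in $P$. The {\em torso} $\Gamma$ is the graph on $P$ obtained from the induced subgraph by making the attachments of each flap a clique. The vertices of $P$ in any connected subgraph of $G-A$ form a connected set in $\Gamma$.

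\begin{lemma}
\label{lem:torso}
If $G$ has no $K_q$ minor and has treewidth $t$, then there are sets $A$ and $P$ with $|A|=O(1)$ such that every flap has at most three attachments and the torso has a flat chart of side $\Omega(t)$.
\end{lemma}

\begin{proof}
The graph contains a wall of side $\Omega(t)$~\cite{DH}. The flat wall theorem~\cite{RS13}, with the linear bound of Kawarabayashi, Thomas, and Wollan~\cite{KTW}, gives a set $A$ of bounded size, a separation $(X,Y)$ of $G-A$, and a wall of side $\Omega(t)$ within $Y$. The pegs of this wall, which are spread along its perimeter, lie in $X\cap Y$, and the subgraph on $Y$ has a rendition in a disk with $X\cap Y$ on the boundary. Let $Y_0\supseteq X\cap Y$ be the set of nodes of the rendition, and put $P=X\cup Y_0$. We use only two properties of the rendition: every flap has at most three attachments, and $\Gamma[Y_0]$ can be drawn in the disk with $X\cap Y$ on the boundary.

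The union of a row and a column of the wall cannot be separated from the pegs by three vertices, so it meets $Y_0$. The intersections of these unions with $Y_0$ form a bramble of order $\Omega(t)$ in $\Gamma[Y_0]$. Add a vertex adjacent to all of $X\cap Y$, and apply Lemma~\ref{lem:chart} to the resulting planar graph. A square of side $\Omega(t)$ that avoids the new vertex and its neighbors is a flat chart of $\Gamma$.
\end{proof}

For the next two lemmas, fix such a graph $G$, sets $A$ and $P$, and a flat chart of side $r$ in the torso, and let $m=p+1$. The {\em lift} of a connected set $S$ in $\Gamma$ consists of $S$ and all flaps with at least two attachments in $S$. Lifts are connected in $G-A$, and disjoint sets have disjoint lifts. An obstruction can now reach the middle of the chart through $A$ without crossing it, so there are two cases to consider.

\begin{lemma}
\label{lem:long}
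If some obstruction meets at least $m^2$ cells, then there are $2^{\Omega(r^2)}$ solutions.
\end{lemma}

\begin{proof}
Let $M$ be such an obstruction. It meets at least $m$ rows or at least $m$ columns. Call a vertex of $M-A$ a {\em terminal} if it is a branch vertex or is joined to $A$ by an edge of $M$. Mark the terminals in $P$ and the attachments of all flaps containing terminals. Only $O(1)$ vertices are marked. So there is a square $Q$ of side $\Omega(r)$, at distance more than $m+3$ from the border and from every cell with a marked vertex. Call a flap {\em near} if it has an attachment in $Q$.

We first arrange that $M$ misses $Q^\circ$. Suppose that it does not. It passes through near flaps only along subpaths of threads that join two attachments. Replace each such subpath by the corresponding edge of $\Gamma$, producing a forbidden subdivision $M_1$. Then $Q$ is a flat chart in $M_1\cup\Gamma[Q]$, and Lemma~\ref{lem:clear} gives a forbidden subdivision $M_2$ in that graph avoiding $Q^\circ$. Route each edge of $M_2$ that is not in $G$ through a near flap. Two edges routed through the same flap share an end that is not a branch vertex, so they lie on the same thread. The threads therefore become internally disjoint walks. Shortening these to paths gives an obstruction $M_3$ in $G$ that misses $Q^\circ$ and has no new terminals.

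By minimality $M_3$ is not contained in $M$, so it has a vertex in a cell within distance one of $Q$. Follow the thread from this vertex to the first terminal. The vertices of $P$ along the way form a path in $\Gamma$ ending at a marked vertex. Hence $M_3$ also meets at least $m$ rows or $m$ columns, and we use it in place of $M$.

Let $D$ be $Q^\circ$ without its border. A flap with an attachment in $D$ has no terminal and no attachment in $M$, so it misses $M$. View the cells as a grid graph, and suppose by symmetry that $M$ meets $m$ columns. Any set of fewer than $m$ cells misses one of those columns and also misses a row through $D$. By Menger's theorem, there are $m$ disjoint paths of cells from $D$ to cells that meet $M$, each having only its first cell in $D$. In the lift of each one, take a path from its first cell to $M$ that meets $M$ only at its end. Since $m>p$, two of these paths end at interior vertices $x$ and $y$ of the same thread.

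Build the two combs in the square inside the border of $D$. That border is a cycle of cells, so it contains two disjoint arcs joining the starting cells of our two paths to the two combs, in some order. Taking lifts and spanning trees, we get disjoint trees $T_1$ and $T_2$ in $G$, each containing one comb, that meet $M$ only at $x$ and only at $y$ respectively. Each link gives a path from $T_1$ to $T_2$ whose interior lies in the link and the flaps attached to it, and avoids both trees. The path has at least two edges, as the combs are nonadjacent in $\Gamma$. These paths avoid $M$, and they are internally disjoint, as the links are nonadjacent in $\Gamma$.

Delete from $M$ the part of the thread between $x$ and $y$, leaving a feasible set. Add $T_1$ and $T_2$, and add each link path with either its first or its last edge omitted. We have added only pendant trees, so each of the $2^{\Omega(r^2)}$ resulting sets is feasible. The union of any two contains a replacement for the deleted part of the thread, and is infeasible.
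\end{proof}

\begin{lemma}
\label{lem:short}
If every vertex belongs to an obstruction, and every obstruction meets fewer than $m^2$ cells, then there are $2^{\Omega(r^2)}$ solutions.
\end{lemma}

\begin{proof}
Choose $\Omega(r^2)$ vertices $w_i$ in cells at distance more than $4m^2$ from each other and from the border. Let $M_i$ be an obstruction containing $w_i$, let $C_i$ be the component of $M_i-A$ containing $w_i$, and let $J_i$ consist of the edges of $M_i$ with an end in $C_i$. The vertices of $C_i\cap P$ are connected in $\Gamma$, so their cells are within distance $m^2$ of the cell of $w_i$. A flap that meets $C_i$ has an attachment in $C_i$. It follows that the $C_i$ are disjoint, and that no flap meets two of them.

The {\em shape} of $J_i$ is obtained by suppressing its degree-two vertices, other than $w_i$ and those in $A$. It is a simple graph of bounded size, in which each edge has an end outside $A$. By keeping a constant fraction of the indices, we may assume that all shapes are identified with a single one, by isomorphisms that fix the vertices of $A$. Set aside one index, say $0$, and let $K=M_0\setminus J_0$, a feasible set.

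Let $c$ be a constant bounding the number of components of $M-A$ for every obstruction $M$. Each component of $M_0-A$ either lies in one flap or contains an attachment of every flap that it meets. Since $M_0$ meets fewer than $m^2$ cells, it meets only $O(1)$ of the $C_i$; discard those indices. For every remaining $i$, the graph $K\cup J_i$ is homeomorphic to $M_0$, and so is infeasible.

For a set $X$ of edges of the shape, let $J_i(X)$ be the corresponding part of $J_i$, which we call a {\em copy} of $X$. Consider the sets formed from $K$ by adding at most one copy for each index. An obstruction inside such a set uses at most $c$ copies, and copies of the same $X$ are interchangeable up to homeomorphism. Thus feasibility depends only on the number of copies of each $X$, with all numbers above $c$ treated as $c$.

List all edge sets of the shape as $X_1,\ldots,X_\ell$, in nondecreasing order of size. Take $\ell$ disjoint groups of $k=\Omega(r^2)$ indices, where $k\ge c$. Let $Z_0=K$, and form $Z_j$ from $Z_{j-1}$ by adding $J_i(X_j)$ for every $i$ in group $j$. As $Z_\ell$ is infeasible, there is a first $j$ for which $Z_j$ is infeasible. Copies of a single edge are pendant or isolated paths, so $X_j$ has two distinct edges $e$ and $f$.

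For each $i$ in group $j$, add to $Z_{j-1}$ either $J_i(X_j\setminus\{e\})$ or $J_i(X_j\setminus\{f\})$. All $2^k$ resulting sets are feasible, because $Z_{j-1}$ already has at least $c$ copies of each of these two smaller sets. A solution containing $Z_{j-1}$ contains $J_i(X_j)$ for fewer than $c$ indices of group $j$, because $Z_j$ is infeasible. It therefore contains at most $2^c$ of our sets, and there are at least $2^{k-c}$ solutions.
\end{proof}

\begin{theorem}
\label{thm:edge}
Let $\F$ be a minor-closed family whose excluded minors have minimum degree at least three. The maximal subgraphs in $\F$ of an arbitrary $n$-vertex graph can be listed in total time $\mu^2n^{O(1)}$, where $\mu$ is their number, with the first $k$ appearing within time $k^2n^{O(1)}$.
\end{theorem}

\begin{proof}
Let $R$ be a tight subset of a local instance, with treewidth $t$. The graph $G[R]$ has no $K_q$ minor, and each of its vertices belongs to an obstruction. Lemmas~\ref{lem:torso}, \ref{lem:long}, and~\ref{lem:short}, applied to $G[R]$, show that $\mu(R)=2^{\Omega(t^2)}$ unless $t$ is bounded. So Corollary~\ref{cor:local} applies, and we finish as in Theorem~\ref{thm:induced}.
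\end{proof}

When the input is itself sparse, the outer search is unnecessary.

\begin{corollary}
The subgraphs of Theorem~\ref{thm:edge} can be listed with polynomial delay for inputs from any fixed proper minor-closed family. The same holds for the induced subgraphs of Theorem~\ref{thm:induced}, for inputs of bounded genus.
\end{corollary}

\begin{proof}
Increase $q$ so that the inputs have no $K_q$ minor. Corollary~\ref{cor:local} now applies to every set $U$, so Lemma~\ref{lem:incremental} applies with $\alpha=1$. Place the solutions in a queue as they are found, and release them at a fixed polynomial interval.
\end{proof}

\section{Conclusions}

We have shown that maximal planar subgraphs can be listed in incremental polynomial time, along with their analogues for other surfaces and, in the non-induced case, for excluded minors of minimum degree at least three. In each case, a sparse subproblem whose relevant part has large treewidth must also have many solutions.

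Our total time is quadratic in the number of solutions, because one solution may be generated from many others. Can these repetitions be avoided, to give polynomial delay on all inputs? Both the dictionary and the dynamic programming tables can be exponentially large, and polynomial space also remains open.

We do not know whether the results hold for all minor-closed families. The counting lemmas do not. If the only excluded minor is the disjoint union of $K_5$ and $K_2$, then the disjoint union of $K_5$ and a large grid is tight and has large treewidth, but has only eleven maximal feasible edge sets. For induced subgraphs, a natural next case is that of the $K_t$-minor-free graphs, where we can no longer rely on an excluded $K_{3,\tau}$ minor.

\end{document}
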